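\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\mathrm{wt}\,}

\begin{document}

\title[Smoothing and splitting of higher level Zhu algebras]{Smoothing for vertex operator algebras and the splitting of higher level Zhu algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damiolini, Gibney, and Krashen proved that a vertex operator algebra $V$ of CFT type satisfies smoothing if and only if its mode transition algebras $\fA_n$ have strong identity elements. They also proved that an identity element of $\fA_n$ splits the epimorphism of higher level Zhu algebras $A_n(V)\to A_{n-1}(V)$. We settle the two converse questions left by these results. First, every identity element of $\fA_n$ is strong. Second, for $n\geq 2$, a splitting of $A_n(V)\to A_{n-1}(V)$ produces a strong identity, provided that $V$ has no one-dimensional quotient. We further show that an identity in degree $n$ yields strong identities in all degrees up to $n-2$. It follows that $V$ satisfies smoothing if and only if it is simple and $A_n(V)\to A_{n-1}(V)$ splits for infinitely many $n$. No finiteness condition on $V$ is needed. We then classify the self-contragredient, strongly finitely generated vertex operator algebras that satisfy smoothing and whose Zhu algebra is commutative with connected spectrum: they are the tensor products of a Heisenberg and a holomorphic vertex operator algebra. Finally, we give examples in which splitting first fails at any prescribed level $k\geq 2$.
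\end{abstract}

\maketitle

\section{Introduction}

The sewing of conformal blocks at a node requires an identity operator on each degree of a module, written as a sum of operators that pass through degree zero. For a rational vertex operator algebra $V$, dual bases of the irreducible modules provide it. Our aim is to recognize when such operators exist from the ring structure of the higher level Zhu algebras $A_n(V)$, for $n\in\N$. These algebras were defined by Zhu \cite{Z} for $n=0$, and by Dong, Li, and Mason \cite{DLM2} in general. They are related by epimorphisms $\pi_n:A_n(V)\to A_{n-1}(V)$. We say that $\pi_n$ \emph{splits} if its kernel has a complementary two-sided ideal.

In \cite{DGK1}, Damiolini, Gibney, and Krashen attached to $V$ the mode transition algebras $\fA_n$, which need not be unital. An identity element of $\fA_n$ is called \emph{strong} if it also acts as the identity on two natural $\fA_n$-modules. They showed that $V$ satisfies smoothing, which is the algebraic form of sewing, exactly when every $\fA_n$ has a strong identity. They also showed that $A_n(V)\cong\fA_n\times A_{n-1}(V)$ whenever $\fA_n$ has an identity, and used this to prove a conjecture of Addabbo and Barron \cite{AB} on the Heisenberg vertex operator algebra. Thus
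\begin{equation}\label{chain}
\fA_n\text{ has a strong identity}\ \Longrightarrow\ \fA_n\text{ has an identity}\ \Longrightarrow\ \pi_n\text{ splits}.
\end{equation}

The first of these conditions has since been studied closely. It was related to Morita equivalences in \cite{DGK2}, and its representation theory was developed by Gao and Liu \cite{GL}. Units for affine vertex operator algebras and for bosonic ghosts were examined in \cite{C} and \cite{BFOY}, and strong identities were obtained for all admissible level simple affine vertex operator algebras in \cite{SI}. To our knowledge, it has remained open whether the implications in (\ref{chain}) can be reversed. For the second implication, one difficulty is that the natural map $\fA_n\to A_n(V)$ is not known in advance to be injective.

In this paper we reverse both implications, and we compare different degrees. Let $V$ be of CFT type, and set $V_+=\bigoplus_{k>0}V_k$. In Theorem \ref{unit-thm} we prove that every identity element of $\fA_n$ is strong. In Theorem \ref{split-thm} we prove that the three conditions in (\ref{chain}) are equivalent for each $n\geq2$ if $V_+$ is not an ideal. This hypothesis holds whenever the central charge is nonzero, and for $V\neq\C\one$ it is necessary for smoothing. In Theorem \ref{descent-thm} we prove that an identity in degree $n$ forces strong identities in all degrees $d\leq n-2$. Together these give the following characterization.

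\begin{thm}\label{mainthm}
Let $V\neq\C\one$ be a vertex operator algebra of CFT type. The following are equivalent:
\begin{enumerate}
\item[(a)] $V$ satisfies smoothing;
\item[(b)] $\fA_n$ has an identity element for every $n$;
\item[(c)] $\fA_n$ has an identity element for infinitely many $n$;
\item[(d)] $V$ is simple, and $\pi_n$ splits for every $n\geq1$;
\item[(e)] $V_+$ is not an ideal, and $\pi_n$ splits for infinitely many $n$.
\end{enumerate}
\end{thm}

The proofs rest on Proposition \ref{key-prop}, which concerns the ideal of $A_d(V)$ formed by the operators that go from degree $d$ up to degree $n$ and back. This ideal has codimension at most one, because a gap in the grading of a module produces a vacuum-like vector. For $d=0$, ideals of this kind were considered in \cite{DGK2}.

Section 2 fixes notation and recalls the results that we use. In Section 3 we prove the statements above. There we also show that a single level decides smoothing when the conformal vector is algebraic in $A_0(V)$, and we prove the classification stated in the abstract (Theorem \ref{class-thm}). The classification uses a recent theorem of Dong, Gao, Ren, and Zhu \cite{DGRZ}. Section 4 contains examples.

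\section{The algebras $A_n(V)$ and $\fA_n$, and the notion of strong identity}

Throughout, $(V,Y,\one,\omega)$ is a vertex operator algebra over $\C$ of CFT type, that is, $V=\bigoplus_{k\in\N}V_k$ and $V_0=\C\one$. We write $Y(v,x)=\sum_jv_jx^{-j-1}$. For homogeneous $v$, the mode $v_j$ has degree $\wt v-j-1$, and $o(v)=v_{\wt v-1}$. An \emph{$\N$-graded module} is a weak module $W=\bigoplus_{k\in\N}W(k)$ on which the modes act with these degrees. We allow $W(0)=0$. The ideals of $V$ are the same as its submodules.

Let $\U=\bigoplus_{k\in\Z}\U_k$ be the universal enveloping algebra of $V$ \cite{FZ}, \cite{MNT}. Let $N^n_L$ be the closure of the left ideal generated by the elements of degree at most $-n$. Let $N^n_R$ be the closure of the right ideal generated by the elements of degree at least $n$. A product of two subspaces always means the linear span of the products of their elements. Put $A=A_0(V)$ and, for $n\in\N$,
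\[
P_n=\U_n/(N^1_L\cap\U_n),\qquad Q_n=\U_{-n}/(N^1_R\cap\U_{-n}).
\]
In \cite{DGK1} these spaces are denoted by $\Phi^L(A)_n$ and $\Phi^R(A)_{-n}$. We use the following standard facts; see \cite{DGK1}, \cite{H}, and \cite{MNT}.

\begin{enumerate}
\item[(F1)] Every $\N$-graded module is a graded $\U$-module. The quotient $\U/N_L^{n+1}$ is an $\N$-graded module, with the image of $\U_k$ placed in degree $n+k$.
\item[(F2)] We have $N_L^{n+1}\cap\U_0=N_R^{n+1}\cap\U_0$. The map $v\mapsto o(v)$ identifies $A_n(V)$ with $\U_0/(N_L^{n+1}\cap\U_0)$, compatibly with the maps $\pi_n$.
\item[(F3)] Multiplication in $\U$ makes $P_n$ an $A_n(V)$-$A$-bimodule and $Q_n$ an $A$-$A_n(V)$-bimodule. It induces products $Q_n\times P_n\to A$ and $P_n\times Q_n\to A_n(V)$, as well as $\U_{m-n}\times P_n\to P_m$ and $Q_m\times\U_{m-n}\to Q_n$. For $n\geq1$, we have $\ker\pi_n=P_nQ_n$.
\item[(F4)] There is a continuous anti-involution $\theta$ of $\U$ with $\theta(\U_k)=\U_{-k}$. It induces an anti-involution of $A$ and interchanges $P_n$ and $Q_n$.
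\end{enumerate}

For an $A$-module $S$, the generalized Verma module is $\overline M(S)=(\U/N_L^1)\otimes_AS$. Its degree $n$ subspace is $P_n\otimes_AS$.

\begin{defn}[\cite{DGK1}]
The \emph{$n$-th mode transition algebra} is $\fA_n=P_n\otimes_AQ_n$, with product
\[
(p\otimes q)\star(p'\otimes q')=p(qp')\otimes q'.
\]
It acts on $P_n$ from the left and on $Q_n$ from the right through the homomorphism $\mu_n:\fA_n\to A_n(V)$ given by $p\otimes q\mapsto pq$. An element of $\fA_n$ is a \emph{strong identity} if it acts as the identity on both $P_n$ and $Q_n$.
\end{defn}

For $y\in\fA_n$, we have
\begin{equation}\label{actions}
y\star(p\otimes q)=yp\otimes q,\qquad (p\otimes q)\star y=p\otimes qy.
\end{equation}
Hence a strong identity is an identity element. If $e$ is an identity element of $\fA_n$, then $\mu_n(e)$ is an identity element of the ideal $\ker\pi_n$. An ideal has a complementary ideal exactly when it has an identity element, and this gives (\ref{chain}). Note that $\fA_0=A$ always has a strong identity.

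We use smoothing only through the following theorem.

\begin{thm}[{\cite[Theorem 5.0.3]{DGK1}}]\label{DGK-thm}
$V$ satisfies smoothing if and only if $\fA_n$ has a strong identity for every $n\in\N$.
\end{thm}

We also need Li's description of vacuum-like vectors.

\begin{lemma}[{\cite{L1}, \cite[Section 4.7]{LL}}]\label{vacuum-lemma}
Let $W$ be a weak $V$-module, and let $w\in W$ satisfy $L(-1)w=0$. Then $v_jw=0$ for all $v\in V$ and $j\geq0$, and $v\mapsto v_{-1}w$ is a $V$-module homomorphism $V\to W$.
\end{lemma}

In particular, $L(-1)$ is injective on every $L(0)$-eigenspace with nonzero eigenvalue. We close this section with three elementary observations.

\begin{lemma}\label{easy-lemma}
Let $n\in\N$.
\begin{enumerate}
\item[(i)] If $e\in\fA_n$ acts as the identity on $P_n$, then $e$ is a strong identity.
\item[(ii)] Let $m_1,\dots,m_r\in\N$, $u_i\in\U_{n-m_i}$, and $u_i'\in\U_{m_i-n}$. Suppose that $\sum_iu_iu_i'$ acts as the identity on $P_n$. If each $\fA_{m_i}$ has a strong identity, then so does $\fA_n$.
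\item[(iii)] Suppose that $\fA_n$ has a strong identity. Let $W$ be an $\N$-graded module generated by $W(0)$, and let $J$ be a graded submodule with $J(0)=0$. Then $J(n)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $e=\sum_jp_j\otimes q_j$. By (F4), the element $e'=\sum_j\theta(q_j)\otimes\theta(p_j)$ acts as the identity on $Q_n$. Then (\ref{actions}) gives $e=e\star e'=e'$.

(ii) Let $\sum_jp_{ij}\otimes q_{ij}$ be the strong identity of $\fA_{m_i}$, and set $e=\sum_{i,j}u_ip_{ij}\otimes q_{ij}u_i'\in\fA_n$. For $p\in P_n$, we have $u_i'p\in P_{m_i}$. Hence
\[
ep=\sum_iu_i\sum_jp_{ij}\bigl(q_{ij}(u_i'p)\bigr)=\sum_iu_iu_i'p=p,
\]
and (i) applies.

(iii) Since $W(n)=P_nW(0)$, the strong identity fixes $W(n)$ pointwise. It annihilates $J(n)$, because $\U_{-n}J(n)\subset J(0)=0$.
\end{proof}

\section{Main results}

For $0\leq d<n$, let $I_{d,n}$ be the image of $\U_{d-n}\,\U_{n-d}$ in $A_d(V)$. This is a two-sided ideal. We write $Z_n=I_{0,n}=Q_nP_n\subset A$.

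\begin{prop}\label{key-prop}
Let $0\leq d<n$, and suppose that $I_{d,n}\neq A_d(V)$. Then $I_{d,n}$ has codimension one, and $V_1\oplus\cdots\oplus V_{n-d}$ lies in a proper ideal of $V$. If moreover $n-d\geq2$, then $V_+$ is an ideal of $V$.
\end{prop}

\begin{proof}
Put $T=A_d(V)/I_{d,n}\neq0$, and consider
\[
W'=\U/(N_L^{d+1}+\U\,\U_{d-n}\,\U_{n-d}).
\]
By (F1) and (F2), this is an $\N$-graded module with $W'(d)=T$. The space
\[
J=\bigoplus_{k\in\N}\{w\in W'(k)\mid\U_{d-k}w=0\}
\]
is a graded submodule with $J(d)=0$. It contains $W'(n)$, which is the image of $\U_{n-d}$. Thus $W=W'/J$ satisfies $W(d)=T$, $W(n)=0$, and
\begin{equation}\label{cogenerated}
\U_{d-k}w\neq0\qquad\text{for all nonzero }w\in W(k).
\end{equation}

Let $j$ be the largest integer such that $d\leq j<n$ and $W(j)\neq0$. Then $L(-1)W(j)\subset W(j+1)=0$. Choose a nonzero $w\in W(j)$. By Lemma \ref{vacuum-lemma}, the map $\phi(v)=v_{-1}w$ is a module homomorphism, and $\phi(V_i)\subset W(j+i)$. Since $V$ has no negative weights, $w$ lies in a submodule concentrated in degrees at least $j$. By (\ref{cogenerated}), this forces $j=d$. Therefore
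\[
W(d+1)=\cdots=W(n)=0,
\]
and the proper ideal $\ker\phi$ contains $V_1,\dots,V_{n-d}$.

Since $L(-1)T=0$, Lemma \ref{vacuum-lemma} gives $o(v)T=0$ for $v\in V_+$. Hence the image of $V_+$ in $A_d(V)$ lies in $I_{d,n}$. As $V=\C\one\oplus V_+$ maps onto $A_d(V)$, we obtain $\dim T=1$.

Finally, if $n-d\geq2$, then $\omega$ lies in the ideal $\ker\phi$. Then so does $\omega_1V=V_+$, and thus $\ker\phi=V_+$.
\end{proof}

\begin{thm}\label{unit-thm}
For every $n\in\N$, an identity element of $\fA_n$ is a strong identity.
\end{thm}

\begin{proof}
We may assume $n\geq1$. Let $e$ be the identity element of $\fA_n$. It acts on $P_n$ as an idempotent endomorphism of right $A$-modules, so
\[
P_n=eP_n\oplus X,\qquad X=\{p\in P_n\mid ep=0\}.
\]
By Lemma \ref{easy-lemma}(i), it suffices to show that $X=0$.

The space $X\otimes_AQ_n$ is a direct summand of $\fA_n$, and by (\ref{actions}) left multiplication by $e$ annihilates it. Hence
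\begin{equation}\label{tensor-zero}
X\otimes_AQ_n=0.
\end{equation}
For $p\in X$, $q\in Q_n$, and $p'\in P_n$, it follows that $p(qp')=(p\otimes q)p'=0$. That is, $XZ_n=0$.

Suppose that $X\neq0$. Then $Z_n\neq A$, and so $A/Z_n\cong\C$ by Proposition \ref{key-prop}. Now (\ref{tensor-zero}) reads
\[
X\otimes_\C(Q_n/Z_nQ_n)=0,
\]
and therefore $Q_n=Z_nQ_n$. Since $\theta(Z_n)=\theta(P_n)\theta(Q_n)=Z_n$, applying $\theta$ gives $P_n=P_nZ_n$. Projecting onto $X$, we find $X=XZ_n=0$, a contradiction.
\end{proof}

Next we reverse the second implication in (\ref{chain}). Note that $V_+$ is not an ideal if $V$ is simple and $V\neq\C\one$. Nor is it an ideal if the central charge $c$ is nonzero, because $L(2)\omega=\frac c2\one$.

\begin{thm}\label{split-thm}
Suppose that $n\geq2$ and $V_+$ is not an ideal, or that $n=1$ and $V_1$ lies in no proper ideal. Then $\pi_n$ splits if and only if $\fA_n$ has a strong identity.
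\end{thm}

\begin{proof}
One direction is (\ref{chain}). Conversely, suppose that $K=\ker\pi_n=P_nQ_n$ has an identity element $\epsilon$. By Proposition \ref{key-prop}, the hypothesis implies $Q_nP_n=A$. Thus
\[
P_n=P_n(Q_nP_n)=KP_n,
\]
so $\epsilon$ acts as the identity on $P_n$. Choose $e\in\fA_n$ with $\mu_n(e)=\epsilon$. By Lemma \ref{easy-lemma}(i), $e$ is a strong identity.
\end{proof}

\begin{thm}\label{descent-thm}
Let $V\neq\C\one$, and suppose that $\fA_n$ has an identity element for some $n\geq2$. Then $V_+$ is not an ideal, and $\fA_d$ has a strong identity for all $d\leq n-2$. If $V_1$ lies in no proper ideal, then $\fA_{n-1}$ has a strong identity as well.
\end{thm}

\begin{proof}
The identity of $\fA_n$ is strong by Theorem \ref{unit-thm}. If $V_+$ were an ideal, then Lemma \ref{easy-lemma}(iii) with $W=V$ would give $V_n=0$. However, $\omega\neq0$ because $V\neq V_0$, and so $L(-1)^{n-2}\omega\neq0$ by Lemma \ref{vacuum-lemma}. Thus $V_+$ is not an ideal.

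For each $d$ in the statement, Proposition \ref{key-prop} now gives $I_{d,n}=A_d(V)$. Hence there are $u_i\in\U_{d-n}$ and $u_i'\in\U_{n-d}$ with $\sum_iu_iu_i'=1$ in $A_d(V)$. This sum acts as the identity on $P_d$. We conclude by Lemma \ref{easy-lemma}(ii), applied in degree $d$ with all $m_i=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{DGK-thm}, we have (a) $\Rightarrow$ (b) $\Rightarrow$ (c). By Theorems \ref{descent-thm} and \ref{DGK-thm}, we have (c) $\Rightarrow$ (a). Assume (a). A proper ideal of $V$ is graded and meets $V_0$ trivially, so it is zero by Lemma \ref{easy-lemma}(iii). Together with (\ref{chain}), this gives (d). Clearly (d) implies (e), and (e) implies (c) by Theorem \ref{split-thm}.
\end{proof}

When the class $[\omega]\in A$ is algebraic, for instance when $V$ is $C_2$-cofinite, one level suffices. The idea of using a polynomial relation for $[\omega]$ to control all high degrees is due to Dong and Zhang \cite{DZ}; see also \cite{SI} for a criterion for strong identities.

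\begin{prop}\label{roots-prop}
Let $f$ be a nonzero polynomial with $f([\omega])=0$ in $A$. Let $n\geq1$, and suppose that no two roots of $f$ differ by $n$. If $\fA_d$ has a strong identity for all $d<n$, then so does $\fA_n$.
\end{prop}

\begin{proof}
The element $f(L(0))$ of $A_n(V)$ lies in the kernel of $\pi_1\cdots\pi_n$. By (F3), it is a finite sum $\sum_iu_iu_i'$ with $u_i\in\U_{k_i}$, $u_i'\in\U_{-k_i}$, and $1\leq k_i\leq n$. For $p\in P_n$, we have $(L(0)-n)p=p[\omega]$, so $f(L(0)-n)$ annihilates $P_n$. As $f(t)$ and $f(t-n)$ are coprime, there is a polynomial $g$ with $g(t)f(t)\equiv1$ modulo $f(t-n)$. Then $\sum_ig(L(0))u_iu_i'$ acts as the identity on $P_n$, and Lemma \ref{easy-lemma}(ii) applies with $m_i=n-k_i$.
\end{proof}

\begin{cor}\label{one-level-cor}
Suppose that $V_+$ is not an ideal and that $f([\omega])=0$ for a nonzero polynomial $f$. Let $N\geq0$ be the largest integer of the form $\alpha-\beta$ with $f(\alpha)=f(\beta)=0$. Then $V$ satisfies smoothing if and only if $\pi_{N+2}$ splits.
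\end{cor}

\begin{proof}
If $\pi_{N+2}$ splits, then Theorems \ref{split-thm} and \ref{descent-thm} give strong identities in degrees at most $N$. Proposition \ref{roots-prop} gives them in the remaining degrees, by induction. The converse follows from (\ref{chain}).
\end{proof}

We turn to the classification. Let $R(V)=V/C_2(V)$. It is a finitely generated algebra exactly when $V$ is strongly finitely generated, and there is a canonical epimorphism of Poisson algebras $\eta_V:R(V)\to\mathrm{gr}\,A_0(V)$. We regard a point of $\mathrm{Specm}\,R(V)$ as a linear functional on $V$.

\begin{thm}[{\cite[Theorem 1]{DGRZ}}]\label{DGRZ-thm}
Let $U$ be a simple, strongly finitely generated vertex operator algebra of CFT type whose conformal vector is algebraic in $A_0(U)$. Then every element of $\ker\eta_U$ is nilpotent. Moreover, for each $\chi\in\mathrm{Specm}\,R(U)$ there is $b\in U$ such that $\chi(L(0)a)=\chi(b_0a)$ for all $a\in U$.
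\end{thm}

For a finite-dimensional space $\fh$ with a nondegenerate symmetric form, let $M_\fh(1)$ be the Heisenberg vertex operator algebra with its standard conformal vector. We call $U$ \emph{holomorphic} if it is rational, $C_2$-cofinite, of CFT type, and $A_0(U)=\C$. We allow $\fh=0$ and $U=\C\one$.

\begin{thm}\label{class-thm}
Let $V\neq\C\one$ be simple and strongly finitely generated, with $L(1)V_1=0$. Assume that $A$ is commutative and has no idempotents other than $0$ and $1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $V$ satisfies smoothing;
\item[(b)] $\pi_n$ splits for some $n\geq2$;
\item[(c)] $\fA_n$ has an identity element for some $n\geq1$;
\item[(d)] $V\cong M_\fh(1)\otimes U$ with $U$ holomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
We have (a) $\Rightarrow$ (b) by (\ref{chain}), and (b) $\Rightarrow$ (c) by Theorem \ref{split-thm}.

Assume (c). Let $\varepsilon:A\to\C$ be the character by which $A$ acts on $V_0$, and let $\fm=\ker\varepsilon$, which is the image of $V_+$. Define a symmetric form on $V_1$ by $u_1v=\langle u,v\rangle\one$. It is nondegenerate by \cite{L1}, since $V$ is simple and $L(1)V_1=0$. Set
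\[
\fz=\{z\in V_1\mid z_0=0\text{ on }V\}.
\]

\emph{Step 1: $\overline M(V_0)\cong V$.} Let $w$ be the generator of $\overline M(V_0)$. The kernel of the epimorphism $\overline M(V_0)\to V$ vanishes in degree $0$ and contains $L(-1)^nw$. By Theorem \ref{unit-thm} and Lemma \ref{easy-lemma}(iii), we have $L(-1)^nw=0$. The vector $L(-1)^kw$ has weight $k$, so Lemma \ref{vacuum-lemma} yields $L(-1)w=0$. The same lemma then provides the inverse map $V\to\overline M(V_0)$. In particular, in $P_1$ we may write $L(-1)=\sum_ip_ia_i$ with $p_i\in P_1$ and $a_i\in\fm$.

\emph{Step 2: $\dim\fm/\fm^2\leq\dim\fz$.} For $\lambda\in(\fm/\fm^2)^*$, let $S_\lambda=\C s\oplus\C s'$ be the $A$-module with $as=\lambda(a)s'$ and $as'=0$ for $a\in\fm$. By Step 1 and the right exactness of $\overline M$, there is an exact sequence
\[
V\stackrel{\iota}{\longrightarrow}\overline M(S_\lambda)\longrightarrow V\longrightarrow0,
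\]
where $\iota(\one)=s'$ and $s\mapsto\one$. Since $V$ is simple, $\iota$ is injective. We have $L(-1)s=\iota(z)$ with $z=\sum_i\lambda(a_i)p_i\one\in V_1$, and $z$ depends linearly on $\lambda$. If $z=0$, then $\fm s=0$ by Lemma \ref{vacuum-lemma}, and so $\lambda=0$.

It remains to check that $z\in\fz$. Fix $v\in V$. For $j\geq0$, write $v_js=\iota(D_j)$ with $D_j\in V$, and put $D_{-1}=0$. The relation $[L(-1),v_j]=-jv_{j-1}$ gives $v_jz=L(-1)D_j+jD_{j-1}$. By skew symmetry,
\[
z_0v=-\sum_{j\geq0}\frac{(-1)^j}{j!}L(-1)^j\bigl(L(-1)D_j+jD_{j-1}\bigr).
\]
This finite sum telescopes to zero.

\emph{Step 3: $A\cong\C[\fz]$.} For $z\in\fz$, consider Li's operator
\[
\Delta(z,x)=\exp\Bigl(\sum_{k\geq1}\frac{z_k}{-k}(-x)^{-k}\Bigr).
\]
By \cite{L2}, if $(W,Y_W)$ is a weak module, then so is $(W,Y_W(\Delta(z,x)\,\cdot\,,x))$. An $\N$-grading of the first is an $\N$-grading of the second, and $o(v)$ acts on the second as $o(\Delta(z,1)v)$. Taking $W=\overline M(A)$, we see that $\Delta(z,1)$ induces an algebra endomorphism of $A$. Since $\Delta(z+z',1)=\Delta(z,1)\Delta(z',1)$, the additive group $\fz$ acts on $A$ by automorphisms. Define an algebra homomorphism
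\[
\psi:A\longrightarrow\C[\fz],\qquad\psi([v])(z)=\varepsilon([\Delta(z,1)v]).
\]
For $u\in V_1$, direct computation gives
\begin{equation}\label{psi-values}
\psi([u])(z)=\langle z,u\rangle,\qquad\psi([\omega])(z)=\tfrac12\langle z,z\rangle.
\end{equation}
By nondegeneracy, $\psi$ is surjective. Thus $\fz$ is a closed subscheme of $\mathrm{Spec}\,A$, and its closed points form the orbit of $\varepsilon$.

The algebra $A$ is finitely generated, because $R(V)$ is. By Step 2 and homogeneity, the local ring of $A$ at each point of this orbit has embedding dimension at most $\dim\fz$. It maps onto a regular local ring of dimension $\dim\fz$, so this map is an isomorphism. Hence $\fz$ is an open as well as a closed subscheme of $\mathrm{Spec}\,A$. As $\mathrm{Spec}\,A$ is connected, $\psi$ is an isomorphism.

\emph{Step 4: the tensor decomposition.} Let $\fh$ be a complement in $\fz$ to the radical of the form restricted to $\fz$, and let $U$ be the commutant of $\fh$ in $V$. The zero modes of $\fh$ vanish and $L(1)\fh=0$. Hence $V\cong M_\fh(1)\otimes U$ as vertex operator algebras, by \cite[Theorem 1.7.3]{FLM} and \cite[Theorem 5.1]{FZ}. The algebra $U$ is simple and of CFT type. It is strongly finitely generated, since $R(U)$ is a quotient of $R(V)\cong R(M_\fh(1))\otimes R(U)$.

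By \cite{DMZ}, we have $A\cong A_0(M_\fh(1))\otimes A_0(U)$. So $A_0(U)$ is a subalgebra of $\C[\fz]$. If $\{h^i\}$ is an orthonormal basis of $\fh$, then by (\ref{psi-values}) the conformal vector of $U$ has class
\[
[\omega]-\tfrac12\sum_i[h^i]^2=0.
\]
Thus Theorem \ref{DGRZ-thm} applies to $U$. Since $A_0(U)$ is commutative, the Poisson bracket of $\mathrm{gr}\,A_0(U)$ is zero. The class of each $b_0a$ therefore lies in $\ker\eta_U$ and is nilpotent. It follows that every $\chi\in\mathrm{Specm}\,R(U)$ vanishes on $L(0)U=U_+$. So $\mathrm{Specm}\,R(U)$ is a point, and $U$ is $C_2$-cofinite. Now $A_0(U)$ is a finite-dimensional domain, and hence equals $\C$.

By Proposition \ref{roots-prop} with $f(t)=t$, all mode transition algebras of $U$ have strong identities. Over $A_0(U)=\C$, this means that $P_d$ and $Q_d$ are finite dimensional and perfectly paired. So each mode transition algebra of $U$ is zero or a matrix algebra. By (\ref{chain}) and (F3), each $A_d(U)$ is finite dimensional and semisimple. Then $U$ is rational by \cite{DLM2}, which proves (d).

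Finally, assume (d). The rank one Heisenberg vertex operator algebra has strong identities in all degrees by \cite{DGK1}, and so does $U$ by Proposition \ref{roots-prop}. It remains to check that this property passes to a tensor product $V^1\otimes V^2$ (cf.\ \cite{DGK2}, \cite{GL}). For $r=1,2$, let $\U^r$ be the enveloping algebra of $V^r$, and lift the strong identities to elements $\epsilon^r_i\in\U^r_i\,\U^r_{-i}$. The space $P_n$ for $V^1\otimes V^2$ is spanned by the vectors $u^1u^2a$ with $u^1\in\U^1_k$, $u^2\in\U^2_{n-k}$, $0\leq k\leq n$, and $a\in P_0$. The operator $\epsilon^1_i\epsilon^2_{n-i}$ fixes such a vector if $i=k$. It annihilates the vector otherwise, since then $i>k$ or $n-i>n-k$. Thus $\sum_{i=0}^n\epsilon^1_i\epsilon^2_{n-i}$, which lies in $\U_n\,\U_{-n}$, acts as the identity on $P_n$. Now (a) follows from Lemma \ref{easy-lemma}(i) and Theorem \ref{DGK-thm}.
\end{proof}

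\begin{rema}
We do not classify the vertex operator algebras that satisfy smoothing when the hypothesis on $A$ in Theorem \ref{class-thm} is dropped. That list includes all rational vertex operator algebras of CFT type, and the affine examples of \cite{SI}. We also leave open whether a splitting of $\pi_1$ alone gives an identity of $\fA_1$ when $V$ is simple and $V_1=0$. This does not affect Theorem \ref{mainthm}.
\end{rema}

\section{Examples: Virasoro, $\mathcal W$-algebras, and extensions of lattice vertex operator algebras}

\subsection{Failure of splitting at every level}

Let $V$ be the universal Virasoro vertex operator algebra of central charge $c$, and let $w$ generate the Verma module of lowest weight $0$. The submodule generated by $L(-1)w$ is zero in degree $0$ and nonzero in each degree $n\geq1$. By Lemma \ref{easy-lemma}(iii) and Theorem \ref{unit-thm}, no $\fA_n$ with $n\geq1$ has an identity element. If $c\neq0$, then Theorem \ref{split-thm} shows that $\pi_n$ does not split for any $n\geq2$. Barron, Vander Werf, and Yang showed that $\pi_1$ does not split \cite{BVY}. Hence for $c\neq0$ no $\pi_n$ splits.

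Now let $V$ be the universal principal $\mathcal W$-algebra of a simple Lie algebra $\mathfrak g$, at a noncritical level where it is simple. Then $V_1=0$, and $A$ is the center of $U(\mathfrak g)$ \cite{A}, a polynomial ring in $\mathrm{rank}\,\mathfrak g$ variables. Condition (d) of Theorem \ref{class-thm} fails, since it would force $\fh=0$ and $A=\C$. So no $\fA_n$ with $n\geq1$ has an identity, and no $\pi_n$ with $n\geq2$ splits.

\subsection{Splitting up to a prescribed level}

Fix $k\geq2$, and let $U$ be the vertex operator algebra of the root lattice $D_{8k}$. It is rational, with four irreducible modules of lowest weights $0$, $\frac12$, $k$, and $k$ \cite{D}, \cite{DLM1}. Let $S$ be one of the two modules of lowest weight $k$. Let
\[
V=U\oplus S
\]
be the extension of $U$ in which all products of two elements of $S$ vanish \cite{L1}. This is a $C_2$-cofinite vertex operator algebra of CFT type with central charge $8k$.

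\begin{prop}
For this $V$ and $n\geq1$, the epimorphism $\pi_n$ splits if and only if $n<k$.
\end{prop}

\begin{proof}
The polynomial $f(t)=t(t-\frac12)(t-k)$ annihilates $[\omega]$ in the semisimple algebra $A_0(U)$, and hence also in $A_0(V)$. The only positive integer that is a difference of two roots of $f$ is $k$. By Proposition \ref{roots-prop} and induction, $\fA_n$ has a strong identity for $n<k$. So $\pi_n$ splits for these $n$.

Let $n\geq k$. The ideal $S$ meets $V_0$ trivially and $V_n$ nontrivially. By Lemma \ref{easy-lemma}(iii), $\fA_n$ has no strong identity. The central charge is nonzero, so Theorem \ref{split-thm} shows that $\pi_n$ does not split.
\end{proof}

Thus the infinitely many levels in conditions (c) and (e) of Theorem \ref{mainthm} cannot be replaced by any fixed finite set of levels. In these examples $N=k$, so the level $N+2$ in Corollary \ref{one-level-cor} cannot be replaced by any level below $N$.

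\end{document}
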